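\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GC}{GenCov}
\DeclareMathOperator{\beg}{beg}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\term}{end}
\newcommand{\V}{{\rm V}}
\newcommand{\D}{{\rm D}}
\newcommand{\Nor}{{\mathbf N}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\tG}{{\tilde G}}
\newcommand{\tGa}{{\tilde\Gamma}}
\newcommand{\tom}{{\tilde\omega}}
\newcommand{\tze}{{\tilde\zeta}}
\numberwithin{equation}{section}

\title{Full generalised voltage graphs}
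\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Poto\v{c}nik and Toledo showed that a graph $\Gamma$ with a group of automorphisms $G$ is the cover of a generalised voltage graph over $\Gamma/G$. The voltage group $G$ is in general only a part of the automorphism group of the cover. We determine, for all connected graphs, finite or infinite, when $G$ can be extended, with the same base graph and the same weights, to a voltage group that is the whole automorphism group of its cover. For a finite graph without semi-edges, the kernel of the extension can be chosen to be a finite metabelian $p$-group for any given prime $p$, but it cannot always be chosen abelian. This settles a conjecture of Poto\v{c}nik and Spiga.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Voltage graphs \cite{GT} and coset graphs are the usual means of constructing a graph on which a group acts in a prescribed way. Both have the drawback that the resulting graph may have more automorphisms than were put into it. This matters whenever one looks for a graph that lacks some symmetry, such as a half-arc-transitive or a semisymmetric graph.

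Poto\v{c}nik and Toledo \cite{PT} combined the two constructions into one, and proved that it describes every action of a group on a graph. The aim of this paper is to strengthen their theorem so that it also controls the full automorphism group. We begin by recalling their setting.

A {\em graph} $\Gamma$ consists of a non-empty set $\V(\Gamma)$ of vertices, a set $\D(\Gamma)$ of darts, a map $\beg\colon\D(\Gamma)\to\V(\Gamma)$, and a permutation $\inv\colon x\mapsto x^{-1}$ of $\D(\Gamma)$ whose square is the identity. Loops, parallel edges and semi-edges (darts with $x=x^{-1}$) are allowed, and there is no restriction on cardinality. Groups act on the right, and $g^h=h^{-1}gh$.

A {\em generalised voltage graph} $(\Delta,G,\omega,\zeta)$ consists of a connected graph $\Delta$, a group $G$, a {\em weight} $\omega(x)\le G$ for each vertex or dart $x$ of $\Delta$, and a {\em voltage} $\zeta(x)\in G$ for each dart $x$, such that for all darts $x$
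$$
\omega(x)\le\omega(\beg x),\qquad \omega(x)=\omega(x^{-1})^{\zeta(x)},\qquad \zeta(x^{-1})\zeta(x)\in\omega(x).
$$
The vertices and darts of its {\em generalised cover} $\GC(\Delta,G,\omega,\zeta)$ are the pairs $(x,\omega(x)g)$, where $g\in G$ and $x$ is a vertex or a dart of $\Delta$, and
$$
\beg(x,\omega(x)g)=(\beg x,\omega(\beg x)g),\qquad (x,\omega(x)g)^{-1}=(x^{-1},\omega(x^{-1})\zeta(x)g).
$$
The group $G$ acts on this graph by right multiplication. Given $G\le\Aut(\Gamma)$, we say that $(\Delta,G,\omega,\zeta)$ {\em represents} $(\Gamma,G)$ if its generalised cover is $G$-equivariantly isomorphic to $\Gamma$.

\begin{theorem}[{\cite[Theorem 4 and Section 3]{PT}}]
\label{the:PT}
If $\Gamma$ is a connected graph and $G\le\Aut(\Gamma)$, then $(\Gamma,G)$ is represented by a generalised voltage graph $(\Gamma/G,G,\omega,\zeta)$.
\end{theorem}

The base graph and the weights form a graph of groups, essentially in the sense of \cite{Serre}, and they record the type of the action. We wish to keep them and to remove all the other symmetry.

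\begin{definition}
A generalised voltage graph $(\Delta,G,\omega,\zeta)$ is {\em full} if its generalised cover $\Gamma$ is connected and the natural homomorphism $G\to\Aut(\Gamma)$ is an isomorphism. An {\em extension} of $(\Delta,G,\omega,\zeta)$ is a generalised voltage graph $(\Delta,\tG,\tom,\tze)$ together with an epimorphism $\pi\colon\tG\to G$ which maps each $\tze(x)$ to $\zeta(x)$ and maps each $\tom(x)$ isomorphically onto $\omega(x)$. The {\em kernel} of the extension is $\ker\pi$.
\end{definition}

Extensions correspond to regular covering projections (see Section~\ref{sec:def} for the terminology). We say that a regular covering projection $\tGa\to\Gamma$ of connected graphs {\em realises} $G\le\Aut(\Gamma)$ if $G$ lifts and its lift is the whole of $\Aut(\tGa)$.

Two more notions are needed. A group $G\le\Aut(\Gamma)$ is {\em closed} if it contains every automorphism that agrees with some element of $G$ on each finite set of vertices and darts. This is automatic when $\Gamma$ is finite. A {\em circuit} is a non-empty closed walk $w$ such that $ww$ is reduced, and the {\em core} $\Gamma^\circ$ of $\Gamma$ is the union of all circuits.

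\begin{definition}
A connected graph $\Gamma$ is {\em non-degenerate} if its fundamental group is not cyclic and $\Aut(\Gamma)$ acts faithfully on $\Gamma^\circ$.
\end{definition}

For example, every finite connected graph of minimum valence at least $2$, other than a cycle, is non-degenerate. We can now state our main results.

\begin{theorem}
\label{the:main}
Let $\Gamma$ be a connected graph, finite or infinite, and let $G\le\Aut(\Gamma)$. The following are equivalent:
\begin{enumerate}
\item[(a)] $(\Gamma,G)$ is represented by a generalised voltage graph $(\Gamma/G,G,\omega,\zeta)$ that has a full extension;
\item[(b)] $G$ is realised by a regular covering projection onto $\Gamma$;
\item[(c)] either $G=\Aut(\Gamma)$, or $\Gamma$ is non-degenerate and $G$ is closed.
\end{enumerate}
If these hold, then every generalised voltage graph representing $(\Gamma,G)$ has a full extension.
\end{theorem}

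\begin{theorem}
\label{the:finite}
Let $\Gamma$ be a finite non-degenerate graph, let $G\le\Aut(\Gamma)$ and let $p$ be a prime. If $\Gamma$ has no semi-edges, then the kernel in {\rm (a)} and the covering group in {\rm (b)} can be chosen to be a finite metabelian $p$-group. If $\Gamma$ has semi-edges, they can be chosen to contain such a group with index at most $2$.
\end{theorem}

Here ``metabelian'' cannot be replaced by ``abelian''; see Example~\ref{ex:abelian}. For infinite graphs we make no claim about the structure of the kernel.

Let us compare these theorems with what was known. Poto\v{c}nik and Spiga \cite{PS} studied finite connected graphs $\Gamma$ without semi-edges for which $\Aut(\Gamma)$ acts faithfully on $H_1(\Gamma;\ZZ)$. They constructed covers of prime power degree along which a given $G$ is the largest group that lifts. Such a cover may still have automorphisms that do not project, and they conjectured that every $G$ is realised by some finite cover. They proved this when $G$ is arc-transitive with a strongly graph-restrictive local action, which covers $2$-arc-transitive groups in valence at least $3$ and arc-transitive groups in odd prime valence. Spiga and Xia \cite{SX} proved it for non-abelian simple groups acting half-arc-transitively on tetravalent graphs, and Lek\v{s}e \cite{Lekse} obtained an analogue for premaniplexes of rank $3$ and $4$. As far as we know, the general case has remained open.

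Faithfulness on homology implies faithfulness on the core. Theorem~\ref{the:finite} therefore proves the conjecture whenever $H_1(\Gamma;\ZZ)$ has rank at least $2$. In smaller rank the conjecture is trivial for $G=\Aut(\Gamma)$. The only other possibility is that $\Gamma$ has one cycle, $|\Aut(\Gamma)|=2$ and $G=1$, as for a triangle with a pendant edge. By Theorem~\ref{the:main}, this case has to be excluded from the conjecture.

As a consequence, every type of action with finite stabilisers and a finite quotient is the type of the full automorphism group of a finite graph, subject only to a mild condition on valences.

\begin{corollary}
\label{cor:tree}
Let $T$ be a locally finite tree of minimum valence at least $2$ which has a vertex of valence at least $3$. Let $\Lambda\le\Aut(T)$ have finite vertex-stabilisers and finitely many orbits on vertices. Then for every $n$ there is a normal subgroup $N$ of $\Lambda$, semiregular on vertices, such that $T/N$ is a finite simple graph of girth greater than $n$ and $\Aut(T/N)=\Lambda/N$.
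\end{corollary}

When $T$ is tetravalent and $\Lambda$ is half-arc-transitive, this gives the existence part of the recent theorem of Zhou \cite{Zhou} that the vertex-stabilisers of connected tetravalent half-arc-transitive graphs are precisely the non-trivial concentric groups of Maru\v{s}i\v{c} and Nedela \cite{MN}.

Section~\ref{sec:def} contains further definitions and the equivalence of (a) and (b). In Section~\ref{sec:red} we show that (b) implies (c), and we reduce the remaining assertions to two propositions. The first, on finite graphs, is proved in Sections~\ref{sec:abelian} and~\ref{sec:finite}. It rests on a theorem of Can\c{c}ado, Coutinho and Spier \cite{CCS} about maximal abelian covers. The second, on graphs of any cardinality, is proved in Sections~\ref{sec:thin} and~\ref{sec:infinite} by small cancellation theory.

\section{Further definitions and basic results}
\label{sec:def}

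\subsection{Graphs}

We write $\term x=\beg x^{-1}$. A {\em walk} is a sequence of darts in which each dart begins where the previous one ends, and $|w|$ is the length of a walk $w$. A {\em subwalk} consists of consecutive darts. A walk is {\em reduced} if no dart is followed by its inverse. The reduced closed walks at a vertex $v$ form the fundamental group $\pi_1(\Gamma,v)$. It is a free product of infinite cyclic groups and groups of order $2$, the latter coming from semi-edges. A {\em cycle} is a circuit whose darts have distinct initial vertices.

\begin{lemma}
\label{lem:core}
Let $\Gamma$ be a connected graph with a non-cyclic fundamental group. Then $\Gamma^\circ$ is non-empty and connected, and $\Gamma$ is obtained from $\Gamma^\circ$ by attaching a rooted tree $T_v$ at each vertex $v$ of $\Gamma^\circ$. In particular, $\Gamma$ is non-degenerate if and only if no $T_v$ has a non-trivial automorphism fixing the root.
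\end{lemma}

\begin{proof}
The fundamental group has an element of infinite order, and its cyclic reduction is a circuit. Suppose that $P$ is a non-empty reduced walk from $u\in\V(\Gamma^\circ)$ to $v\in\V(\Gamma^\circ)$ with no dart in $\Gamma^\circ$. If $w_u$ and $w_v$ are circuits at $u$ and $v$, then $w_uPw_vP^{-1}$ is a circuit, a contradiction. Hence, after the darts of $\Gamma^\circ$ are deleted, each component is a tree containing exactly one vertex of $\Gamma^\circ$. The assertions follow.
\end{proof}

\subsection{Covering projections}

We refer to \cite{GT,MNS} for the following facts. A {\em covering projection} $\wp\colon\tGa\to\Gamma$ is a surjective morphism that maps the darts at each vertex bijectively to the darts at its image. We always require $\tGa$ to be connected. If $\tilde g\in\Aut(\tGa)$ and $g\in\Aut(\Gamma)$ satisfy $\wp(y^{\tilde g})=\wp(y)^g$ for all $y$, then $\tilde g$ is a {\em lift} of $g$ and {\em projects} to $g$. An automorphism of $\tGa$ projects if and only if it permutes the fibres. The {\em lift} of a group consists of all lifts of its elements.

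The lift of the trivial group is the {\em covering group}. It is semiregular, and $\wp$ is {\em regular} if it is transitive on each fibre. Regular covering projections onto $\Gamma$ correspond to normal subgroups of $\pi_1(\Gamma,v)$. An automorphism of $\Gamma$ lifts along a regular covering projection if and only if it preserves the set of closed walks whose lifts are closed.

\begin{lemma}
\label{lem:dictionary}
Let $\Gamma$ be connected, let $(\Delta,G,\omega,\zeta)$ represent $(\Gamma,G)$ and let $K$ be a group. Then $(\Delta,G,\omega,\zeta)$ has a full extension with kernel $K$ if and only if $G$ is realised by a regular covering projection with covering group $K$.
\end{lemma}

\begin{proof}
Identify $\Gamma$ with $\GC(\Delta,G,\omega,\zeta)$. Given a full extension with generalised cover $\tGa$, the map $(x,\tom(x)g)\mapsto(x,\omega(x)\pi(g))$ is a surjective morphism $\tGa\to\Gamma$ whose fibres are the orbits of $K$. As $K$ is normal and meets every weight trivially, it is semiregular. The map is thus a regular covering projection with covering group $K$, and the lift of $G$ is $\tG=\Aut(\tGa)$.

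Conversely, let $\wp\colon\tGa\to\Gamma$ realise $G$, let $\tG=\Aut(\tGa)$, and let $\pi\colon\tG\to G$ be the projection, so that $\ker\pi=K$. Since $K$ is regular on each fibre, if $g\in G$ maps $\wp(y)$ to $\wp(y')$, then exactly one lift of $g$ maps $y$ to $y'$.

For each vertex $v$ of $\Delta$ choose a vertex $t(v)$ above $(v,\omega(v))$. For each dart $x$ of $\Delta$ let $t(x)$ be the dart above $(x,\omega(x))$ that begins at $t(\beg x)$. The image of $t$ is a transversal of the $\tG$-orbits. Let $\tom(x)$ be the stabiliser of $t(x)$ in $\tG$, and let $\tze(x)$ be the lift of $\zeta(x)$ that maps $t(x^{-1})$ to $t(x)^{-1}$. By the previous paragraph, $\pi$ maps $\tom(x)$ isomorphically onto $\omega(x)$. These are the weights and voltages that \cite[Section 3]{PT} associates with the transversal. As shown there, $(\Delta,\tG,\tom,\tze)$ is a generalised voltage graph and $(x,\tom(x)g)\mapsto t(x)^g$ is an isomorphism from its generalised cover to $\tGa$. This isomorphism is $\tG$-equivariant, so the extension is full.
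\end{proof}

Together with Theorem~\ref{the:PT}, this proves the equivalence of (a) and (b) in Theorem~\ref{the:main}, as well as the last sentence of that theorem.

\section{Reduction to the core}
\label{sec:red}

\begin{lemma}
\label{lem:necessary}
If a proper subgroup $G$ of $\Aut(\Gamma)$ is realised by a regular covering projection $\tGa\to\Gamma$, then $\Gamma$ is non-degenerate and $G$ is closed.
\end{lemma}

\begin{proof}
The group $G$ consists of all automorphisms that lift. It is therefore the stabiliser of a set of closed walks, and so it is closed. Since not every automorphism lifts, the normal subgroup of $\pi_1(\Gamma,v)$ defining the cover is not characteristic. Hence $\pi_1(\Gamma,v)$ is not cyclic, and the fibres have at least two elements. Each tree $T_v$ of Lemma~\ref{lem:core} thus has at least two copies in $\tGa$. A non-trivial root-fixing automorphism of $T_v$, applied to one copy only, would give an automorphism of $\tGa$ that does not project.
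\end{proof}

Call a graph {\em essential} if it is connected, has no semi-edges, equals its core and has a vertex of valence at least $3$. Note that a cover of finite degree of a graph equal to its core is again equal to its core, because some power of each circuit lifts to circuits. In the remaining sections we prove the following.

\begin{proposition}
\label{prop:finite}
Let $\Gamma$ be a finite essential graph and let $p$ be a prime. Then every $G\le\Aut(\Gamma)$ is realised by a regular covering projection whose covering group is a finite metabelian $p$-group.
\end{proposition}

\begin{proposition}
\label{prop:infinite}
Let $\Gamma$ be an essential graph. Then every closed $G\le\Aut(\Gamma)$ is realised by a regular covering projection $X\to\Gamma$ with $X=X^\circ$.
\end{proposition}

\begin{proof}[Proof of Theorems~\ref{the:main} and~\ref{the:finite} from the propositions]
The identity map realises $\Aut(\Gamma)$. By Lemmas~\ref{lem:dictionary} and~\ref{lem:necessary}, it remains to realise a closed group $G$ of automorphisms of a non-degenerate graph $\Gamma$, with the stated covering group if $\Gamma$ is finite.

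Suppose first that $\Gamma=\Gamma^\circ$. We find a suitable cover $X$ with $X=X^\circ$. If $\Gamma$ has no semi-edges, then it is essential, since it is not a cycle, and the propositions apply.

If $\Gamma$ has a semi-edge and all its vertices have valence $2$, then it is a path, possibly of length $0$, with a semi-edge at each end. Thus $|\Aut(\Gamma)|=2$. The trivial group is realised by the double cover that is a graph of the same form with twice as many vertices.

If $\Gamma$ has a semi-edge and a vertex of valence at least $3$, take two copies of $\Gamma$ and join the two copies of each semi-edge into an edge. The result is an essential double cover $\Gamma_1$, along which $G$ lifts to a group $G_1$. An automorphism of $\Gamma_1$ that agrees with an element of $G_1$ on each finite set permutes the fibres, and its projection lies in the closed group $G$. So $G_1$ is closed. Let $X\to\Gamma_1$ realise $G_1$ as in the propositions, with covering group $K$. The lift to $X$ of the covering group of $\Gamma_1\to\Gamma$ contains $K$ with index $2$ and is transitive on the fibres of $X\to\Gamma$. Hence $X\to\Gamma$ is regular and realises $G$.

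Now let $\Gamma$ be arbitrary, and let $G^\circ$ be the group induced by $G$ on $\Gamma^\circ$. By Lemma~\ref{lem:core}, an automorphism of $\Gamma^\circ$ extends to $\Gamma$ if and only if it preserves the isomorphism types of the rooted trees $T_v$, and two automorphisms of $\Gamma$ that agree at $v\in\V(\Gamma^\circ)$ agree on $T_v$. It follows that $G^\circ$ is closed. Let $X\to\Gamma^\circ$ realise $G^\circ$ as above, and attach a copy of $T_v$ at each vertex above $v$. This gives a regular cover $\tGa$ of $\Gamma$ with the same covering group and with core $X$. Each automorphism of $X$ is a lift of the restriction of some $g\in G$, and so extends to a lift of $g$. The restriction map $\Aut(\tGa)\to\Aut(X)$ is injective, so $\tGa$ has no other automorphisms.
\end{proof}

\section{Abelian covers}
\label{sec:abelian}

In this section and the next, $\Gamma$ is a finite essential graph, $T$ is its universal covering tree, and $F\le\Aut(T)$ is the covering group. Thus $\Gamma=T/F$, the group $F$ is free of finite rank $r\ge2$, and $F/F'\cong H_1(\Gamma;\ZZ)$, where $F'$ is the derived subgroup. We write $\Nor(H)$ for the normaliser of $H$ in $\Aut(T)$. For $N\le F$ we have
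$$
\Aut(T/N)=\Nor(N)/N.
$$

An automorphism $b$ of a connected graph is {\em bounded} if the distance $d(v,v^b)$ is bounded independently of $v$. The next theorem is due to Can\c{c}ado, Coutinho and Spier \cite[Section 4]{CCS}, who attribute the case where every vertex lies on a cycle to Eon \cite{Eon}. For completeness we include a proof, which follows theirs in outline.

\begin{theorem}[\cite{CCS}]
\label{the:CCS}
The group of bounded automorphisms of $T/F'$ is $F/F'$.
\end{theorem}

\begin{proof}
Let $X=T/F'$ and $M=F/F'$, and let $B$ be the group of bounded automorphisms of $X$. If $b$ commutes with $M$, then $d(v,v^b)$ is constant on each of the finitely many $M$-orbits, so $b\in B$. In particular, $M\le B$.

A {\em flow} on a finite graph is an integer-valued function $z$ on the darts such that $z(x^{-1})=-z(x)$ and the values on the darts at each vertex add up to $0$. Let $z$ be a flow on $\Gamma$. Closed walks of $X$ project to homologically trivial closed walks. Hence the pull-back of $z$ to $X$ has the form $x\mapsto h(\term x)-h(\beg x)$ for an integer-valued function $h$, which is harmonic and has bounded increments. For $b\in B$, the function $v\mapsto h(v^b)-h(v)$ is harmonic and takes finitely many values. It attains its maximum and is therefore constant. So $B$ preserves the pull-back of every flow.

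We claim that $B$ is semiregular on vertices. By connectivity, it suffices to show that if $b\in B$ fixes a vertex $v$, then it fixes each dart $x$ at $v$. The bridges of $\Gamma$ form a finite forest, and $\Gamma$ has no vertex of valence $1$. So $x$ is the first dart of a reduced walk whose projection is $Pe$, where $P$ is a possibly empty walk along bridges and the dart $e$ is not on a bridge. The bridges are precisely the edges on which all flows vanish. Thus the image of this walk under $b$ projects to a walk $P'e'$ of the same form, with the same initial vertex, and $z(e)=z(e')$ for every flow $z$.

Taking for $z$ the unit flow around a cycle $C$ through $e$, we see that $e'$ is a dart of $C$. The vertices $\beg e$ and $\beg e'$ lie on $C$ and are joined by a walk along bridges, so they are equal. Hence $e=e'$. Also $P=P'$, as these are reduced walks in a forest with the same ends. Therefore $x^b=x$, as claimed.

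It follows that $k=|B:M|$ is finite, and that the connected graph $Y=X/B$ has $|\V(\Gamma)|/k$ vertices and $|\D(\Gamma)|/k$ darts. Every flow on $\Gamma$ is the pull-back of a flow on $Y$. Comparing the ranks of the two groups of flows, we get
$$
r\le\tfrac12|\D(Y)|-|\V(Y)|+1=\frac{r-1}{k}+1.
$$
Since $r\ge2$, this forces $k=1$.
\end{proof}

\begin{corollary}
\label{cor:CCS}
We have $\Nor(F')=\Nor(F)$, and $\Nor(F)/F$ acts faithfully on $F/F'$ by conjugation.
\end{corollary}

\begin{proof}
The bounded automorphisms form a normal subgroup of $\Aut(T/F')$, which gives the first assertion. For the second, recall that an automorphism of $T/F'$ commuting with $F/F'$ is bounded.
\end{proof}

We now pass to finite covers. The idea that a cover defined by relations of bounded length is determined by the short closed walks of its deep quotients is familiar from local-to-global rigidity; see \cite{dlST}, for example. For a group $L$ and an integer $q$, let $L^q$ be the subgroup generated by the $q$-th powers.

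\begin{lemma}
\label{lem:scale}
There is an integer $q_0(\Gamma)$ such that, whenever $q>q_0(\Gamma)$ and $F'\le L\le F$,
$$
\Nor(F'L^q)=\Nor(F)\cap\Nor(L).
$$
\end{lemma}

\begin{proof}
For $f\in\Aut(T)$ let $\ell(f)=\min_v d(v,v^f)$. This is invariant under conjugation in $\Aut(T)$. Fix a basis of $F$, and let $q_0=q_0(\Gamma)$ be the largest value of $\ell$ on the commutator of two basis elements. Let $q>q_0$ and $N=F'L^q$.

Suppose that $f\in N$ and $\ell(f)\le q_0$. The class of $f$ in $H_1(\Gamma;\ZZ)$ is that of a closed walk of length at most $q_0$. Its coefficient on each edge is thus at most $q_0$ in absolute value, and it is divisible by $q$. Hence $f\in F'$. Since $F'$ is generated by conjugates of commutators of basis elements,
$$
F'=\langle f\in N\mid \ell(f)\le q_0\rangle .
$$
So $\Nor(N)$ normalises $F'$, and by Corollary~\ref{cor:CCS} it normalises $F$. As $F/F'$ is torsion-free, $L=\{f\in F\mid f^q\in N\}$, and so $\Nor(N)$ normalises $L$ too. The reverse inclusion is clear.
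\end{proof}

\begin{example}
\label{ex:abelian}
By Lemma~\ref{lem:scale}, a group $G\le\Aut(\Gamma)$ is realised with a finite abelian covering group if and only if it is the stabiliser of a subgroup of finite index in $H_1(\Gamma;\ZZ)$. This can fail. Let $\Gamma=K_{2,3}$, and consider the automorphism that swaps the two vertices of valence $3$ and fixes the others. It acts on $H_1(\Gamma;\ZZ)$ as $-1$, so it lifts along every regular covering projection with an abelian covering group, finite or not. No such projection realises $G=1$.
\end{example}

\section{Finite graphs}
\label{sec:finite}

We apply Lemma~\ref{lem:scale} twice, first to $\Gamma$ and then to an abelian cover of $\Gamma$. The subgroup $L$ needed the second time comes from an action of $F$ on the affine line.

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
Let $A=\Nor(F)$, so that $A/F=\Aut(\Gamma)$ is finite, and let $\Lambda/F=G$. We need a normal subgroup $N$ of $F$ such that $F/N$ is a finite metabelian $p$-group and $\Nor(N)=\Lambda$. The projection $T/N\to T/F$ then realises $G$.

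Let $f_1,\ldots,f_r$ be a basis of $F$. Choose pairwise coprime integers $n_1,\ldots,n_r>1$, all congruent to $1$ modulo $p$; for instance, $n_i=1+pn_1\cdots n_{i-1}$. Let $\ZZ_{(p)}$ be the ring of rationals with denominator coprime to $p$, and define a homomorphism $\rho\colon F\to{\rm GL}_2(\ZZ_{(p)})$ by
$$
\rho(f_1)=\begin{pmatrix}n_1&1\\0&1\end{pmatrix},\qquad
\rho(f_i)=\begin{pmatrix}n_i&0\\0&1\end{pmatrix}\quad(2\le i\le r).
$$
Its image is not abelian. For $a\in A$ and $f\in F$ write
$$
\rho_a(f)=\rho(afa^{-1})=\begin{pmatrix}\chi_a(f)&\delta_a(f)\\0&1\end{pmatrix}.
$$
The $n_i$ are multiplicatively independent, so $\ker\chi_1=F'$. By Corollary~\ref{cor:CCS}, it follows that $\chi_a=\chi_b$ only if $Fa=Fb$. Note also that $\rho_a$ and $\rho_b$ are conjugate by an element of $\rho(F)$ if $Fa=Fb$.

We claim that for each $a\in A\setminus\Lambda$ there is $w_a\in F'$ such that
\begin{equation}
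\label{eq:witness}
\rho_a(w_a)\ne1\qquad\hbox{and}\qquad\rho_g(w_a)=1\ \hbox{ for all }g\in\Lambda .
\end{equation}
Let $g_1,\ldots,g_m$ represent the cosets of $F$ in $\Lambda$. For each $i$ choose $u_i\in F$ with $\chi_a(u_i)\ne\chi_{g_i}(u_i)$, and write $\chi_{g_i}(u_i)=s_i/t_i$ with positive integers $s_i$ and $t_i$. Choose $c_0\in F'$ with $\delta_a(c_0)\ne0$, and put
$$
c_i=u_i\,c_{i-1}^{\,t_i}\,u_i^{-1}\,c_{i-1}^{-s_i}\in F'\qquad(1\le i\le m).
$$
For every $b\in A$, the map $\delta_b$ is additive on $F'$, and $\delta_b(ucu^{-1})=\chi_b(u)\delta_b(c)$ for $u\in F$ and $c\in F'$. Therefore
$$
\delta_b(c_m)=\delta_b(c_0)\prod_{i=1}^m\bigl(t_i\chi_b(u_i)-s_i\bigr).
$$
This is zero for $b=g_1,\ldots,g_m$ and non-zero for $b=a$. So $w_a=c_m$ satisfies (\ref{eq:witness}).

We may use the same $w_a$ for all $a$ in a coset of $F$. Since $A/F$ is finite, there is a power $q>q_0(\Gamma)$ of $p$ such that $\rho_a(w_a)\not\equiv1\pmod q$ for all $a\in A\setminus\Lambda$. Let $E=F'F^q$. By Lemma~\ref{lem:scale}, $\Nor(E)=A$. For $a\in A$ put
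$$
L_a=\{f\in E\mid\rho_a(f)\equiv1\!\!\pmod q\},\qquad\hbox{and let}\qquad L=\bigcap_{g\in\Lambda}L_g .
$$
The residues modulo $q$ that are congruent to $1$ modulo $p$ form a multiplicative group of order $q/p$. Hence $\chi_a\equiv1\pmod q$ on $E$, and $E/L_a$ embeds in $\ZZ/q\ZZ$. It follows that $E'E^q\le L\le E$.

We have $L_a=(L_1)^a$, so $\Lambda$ normalises $L$. If $a\in A\setminus\Lambda$, then $w_a\in L$ and $w_a\notin L_a$, whereas $L^a\le L_a$. So $a$ does not normalise $L$. Thus $A\cap\Nor(L)=\Lambda$.

Finally, $T/E$ is a finite essential graph. Let $q_1>q_0(T/E)$ be a power of $p$ and let $N=E'L^{q_1}$. Lemma~\ref{lem:scale}, applied to $T/E$, gives
$$
\Nor(N)=\Nor(E)\cap\Nor(L)=A\cap\Nor(L)=\Lambda .
$$
In particular, $N$ is normal in $F$. The groups $F/E$ and $E/N$ are finitely generated and abelian, of exponent dividing $q$ and $qq_1$ respectively. So $F/N$ is a finite metabelian $p$-group.
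\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tree}]
We may assume that $n\ge2$. The group $\Lambda$ has a finitely generated free subgroup of finite index (apply \cite[Section II.2.6]{Serre} to the barycentric subdivision of $T$), and so it is residually finite. Choose a vertex in each $\Lambda$-orbit. Only finitely many non-trivial elements of $\Lambda$ move one of these vertices by distance at most $n$. Let $F$ be a free normal subgroup of finite index that contains none of them. Then $T/F$ is a finite simple essential graph of girth greater than $n$. Proposition~\ref{prop:finite}, applied to $T/F$ and $\Lambda/F$, gives $N\le F$ of finite index with $\Nor(N)=\Lambda$. The graph $T/N$ covers $T/F$, so it is also simple of girth greater than $n$.
\end{proof}

\section{Thin circuits}
\label{sec:thin}

From now on $\Gamma$ is an essential graph of any cardinality. We regard walks as words in the free group generated by the darts, with $x^{-1}$ inverse to $x$. In this section we find the circuits whose powers will define the cover in Proposition~\ref{prop:infinite}.

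For a circuit $w=(x_0,\ldots,x_{n-1})$, let $w^\infty=(x_i)_{i\in\ZZ}$ be its periodic extension. Two circuits are {\em equivalent} if one is a cyclic shift of the other or of its inverse. A circuit is {\em primitive} if it is not a proper power. A walk is {\em cube-free} if it has no non-empty subwalk of the form $u^3$.

\begin{definition}
A circuit $w$ is {\em thin} if it is primitive and $w^\infty$ has no subwalk $u^{40}$ with $0<|u|<|w|$. It is {\em rigid} if the only maps $i\mapsto\pm i+k$ of $\ZZ$ that preserve the relation $x_i=x_j$ are the translations by multiples of $|w|$.
\end{definition}

Thinness is preserved by equivalence and by automorphisms of $\Gamma$. A rigid circuit is primitive.

\begin{lemma}
\label{lem:period}
Let $w$ be a primitive circuit.
\begin{enumerate}
\item A subwalk of $w^\infty$ with period $c$, where $0<c<|w|$, has length less than $c+|w|$.
\item If $w$ is a concatenation of at most $12$ cube-free walks, then $w$ is thin.
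\end{enumerate}
\end{lemma}

\begin{proof}
By the theorem of Fine and Wilf \cite{FW}, a word of length at least $c+n$ with periods $c$ and $n$ has period $\gcd(c,n)$. As $w$ is primitive, this gives (1). Suppose that $u^{40}$ is a subwalk of $w^\infty$ with $0<|u|<|w|$. By (1), $u^{39}$ is shorter than $w$. Under the hypothesis of (2), it is therefore a concatenation of at most $13$ cube-free walks. Each of these has period $|u|$ and hence has length less than $3|u|$. This gives $39|u|<39|u|$, a contradiction.
\end{proof}

\begin{lemma}
\label{lem:generate}
For every dart $x$, the thin circuits with first dart $x$ generate $\pi_1(\Gamma,\beg x)$.
\end{lemma}

\begin{proof}
Let $z$ be a circuit with first dart $x$ and let $W\in\pi_1(\Gamma,\beg x)$. When $z^kWz^k$ is reduced, at most $|W|+|z|$ darts are cancelled from each factor $z^k$. Indeed, otherwise a cyclic shift of $z$ would equal a cyclic shift of $z^{-1}$, whereas no non-trivial element of a free group is conjugate to its inverse. So for large $k$ the reduced form of $z^kWz^k$ is a circuit with first dart $x$. Hence such circuits generate the group.

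We show by induction on length that each such circuit $w$ lies in the subgroup generated by the thin ones. This is clear if $w$ is a proper power. If $w=Pu^3Q$ with $u$ non-empty, then $PuQ$ and $Pu^2Q$ are shorter circuits with first dart $x$, and
$$
w=(Pu^2Q)(PuQ)^{-1}(Pu^2Q).
$$
In the remaining case $w$ is primitive and cube-free, and so it is thin by Lemma~\ref{lem:period}.
\end{proof}

\begin{lemma}
\label{lem:rigid}
For every finite set $S$ of edges there is a rigid thin circuit that traverses each edge in $S$.
\end{lemma}

\begin{proof}
Any two circuits $w_1$ and $w_2$ can be merged into one that traverses the edges of both. If they have no common vertex, shift them suitably and take $w_1Pw_2P^{-1}$, where $P$ is a shortest walk between them. Otherwise, shift them to a common initial vertex. Let $a_i$ and $b_i$ be the first darts of $w_i$ and $w_i^{-1}$, so that $a_i\ne b_i$. If $w_1w_2$ is not a circuit, then $b_1=a_2$ or $b_2=a_1$. In either case $a_1\ne a_2$ and $b_1\ne b_2$, so $w_1w_2^{-1}$ is a circuit.

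Enlarge $S$ so that it contains the edges of three darts at some vertex, and let $w_0$ be a shortest circuit traversing each edge in $S$. No cyclic shift of $w_0$ has a non-empty subwalk $uu$, since this could be replaced by $u$. In particular, $w_0$ is primitive and cube-free. A shortest non-empty closed subwalk $C$ of $w_0$ is a cycle, while $w_0$ is not. After a shift, $w_0=CQ$ with $Q$ non-empty. Let $c=|C|$ and
$$
w=C^3QC^4QC^5Q.
$$
This is a circuit, and it is a concatenation of $12$ walks, each equal to $C$ or $w_0$. By Lemma~\ref{lem:period}, it suffices to prove that $w$ is rigid.

By a {\em run} of a two-way infinite walk we mean a maximal interval of at least $c$ positions on which the walk has period $c$. Distinct runs share fewer than $c$ positions, as otherwise their union would have period $c$.

Every run of $w_0^\infty$ is shorter than $c+|w_0|$, by Lemma~\ref{lem:period}. It is also shorter than $3c$: otherwise $2c<|w_0|$, and a cyclic shift of $w_0$ would contain a square of length $2c$. Suppose that the run of $w_0^\infty$ containing the initial subwalk $C$ of $w_0$ extends it by $\alpha$ darts to the left and $\beta$ darts to the right. Then $\alpha+\beta<|w_0|$.

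In $w^\infty$, each block $C^k$ with $k\in\{3,4,5\}$ is preceded by $CQ$ and followed by $QC$, just as $C$ is in $w_0^\infty$. These two walks have length $|w_0|$. So the run containing the block extends it by $\alpha$ and $\beta$ darts, and has length $kc+\alpha+\beta$. Any other run meets each block in fewer than $c$ positions. It therefore lies in an occurrence of $CQC$, which is a subwalk of $w_0^\infty$, and so it is shorter than $3c$.

The runs of $w^\infty$ of length at least $3c$ thus have lengths $3c+\alpha+\beta$, $4c+\alpha+\beta$ and $5c+\alpha+\beta$, repeated in this order. A map $i\mapsto\pm i+k$ that preserves the relation $x_i=x_j$ permutes these runs and preserves their lengths. It cannot reverse their order, so it is a translation by a multiple of $|w|$.
\end{proof}

\section{Arbitrary graphs}
\label{sec:infinite}

This section is devoted to the proof of Proposition~\ref{prop:infinite}. Let $G\le\Aut(\Gamma)$ be closed. We first describe $G$ by a colouring of the thin circuits. The colours will later be encoded as lengths of circuits in the cover, so only countably many may be used. For uncountable graphs we achieve this by the standard device of well-ordering the orbits.

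\begin{lemma}
\label{lem:colour}
There is a map $\kappa$ from the set of thin circuits to a countable set such that equivalent circuits have the same colour, $\kappa(w)$ determines $|w|$, and
$$
G=\{a\in\Aut(\Gamma)\mid\kappa(w^a)=\kappa(w)\hbox{ for all thin circuits }w\}.
$$
\end{lemma}

\begin{proof}
Let $\Omega$ be the set of finite sequences of pairwise distinct darts. Well-order the set of $G$-orbits on $\Omega$, and write $s\preceq t$ if the orbit of $s$ is at most that of $t$. The {\em type} of a circuit $w=(x_0,\ldots,x_{n-1})$ consists of:
\begin{itemize}
\item the length $n$;
\item the set of pairs $(i,j)$ with $x_i=x_j$;
\item the restriction of $\preceq$ to the sequences $(x_{i_1}^{\epsilon_1},\ldots,x_{i_k}^{\epsilon_k})\in\Omega$, recorded as a relation between the lists $((i_1,\epsilon_1),\ldots,(i_k,\epsilon_k))$ of indices and signs.
\end{itemize}
Since $k\le2n$, there are finitely many types for each $n$. Let $\kappa(w)$ be the set of types of the circuits equivalent to $w$. Then there are countably many colours, and $G$ preserves $\kappa$.

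Conversely, suppose that $a$ preserves $\kappa$, and let $s,t\in\Omega$. By Lemma~\ref{lem:rigid}, some rigid thin circuit $w$ traverses the edges of all darts in $s$ and $t$. Then $w^a$ has the same type as a circuit $w'$ equivalent to $w$. The relation $x_i=x_j$ is the same for $w$ and $w^a$, and hence for $w$ and $w'$. By rigidity, $w'=w$. So $w$ and $w^a$ have the same type, and $s\preceq t$ holds if and only if $s^a\preceq t^a$.

Thus $a$ induces an order-preserving permutation of the well-ordered set of orbits, which must be the identity. This means that $a$ agrees with an element of $G$ on every finite set of darts, and so also on their initial vertices. Since $G$ is closed, $a\in G$.
\end{proof}

For each thin circuit $w$ choose an even integer $n(w)\ge600$, depending only on $\kappa(w)$, so that the numbers $n(w)|w|$ are different for different colours. Let
$$
\cR=\{w^{n(w)}\mid w\hbox{ is a thin circuit}\}.
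$$
This set is invariant under cyclic shifts, inversion and $G$. Let $X\to\Gamma$ be the regular covering projection corresponding to the normal subgroup of $\pi_1(\Gamma,v)$ generated by all $PrP^{-1}$, where $r\in\cR$ and $P$ is a walk from $v$ to the initial vertex of $r$. Then $G$ lifts. The lifts of the elements of $\cR$ are circuits of $X$, which we call {\em relators}. By Lemma~\ref{lem:rigid}, every dart of $X$ lies on a relator, so $X=X^\circ$.

Let $s$ be a common initial subwalk of distinct elements $r=w^{n(w)}$ and $r'=u^{n(u)}$ of $\cR$, where $|u|\le|w|$. If $|u|=|w|$, then $u\ne w$ and so $|s|<|u|$. If $|u|<|w|$, then $|s|<40|u|$, because $w$ is thin. In both cases
\begin{equation}
\label{eq:piece}
|s|<\tfrac1{15}\min\{|r|,|r'|\}.
\end{equation}
This is the small cancellation condition $C'(1/15)$. Greendlinger's lemma \cite[Theorem V.4.4]{LS} states that if a symmetrised subset of a free group satisfies $C'(\lambda)$ with $\lambda\le1/6$, then every non-trivial reduced word in its normal closure contains a subword $s$ of some member $r$ of the set with $|s|>(1-3\lambda)|r|$. A closed walk of $X$ projects to a word in the normal closure of $\cR$, so we obtain the following.

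\begin{lemma}
\label{lem:green}
Every non-empty reduced closed walk in $X$ has a subwalk $s$ which is also a subwalk of a relator $R$ with $|s|>\frac45|R|$. \qed
\end{lemma}

Next we recognise the relators from the graph $X$ alone. That relators in small cancellation presentations are convex is well known (see \cite{GS}, for example); we need a version of this fact with a converse. Call a walk {\em straight} if it is the unique shortest walk between its ends.

\begin{lemma}
\label{lem:taut}
A circuit $Z$ of $X$ is a relator if and only if every subwalk of $Z^\infty$ of length at most $\frac25|Z|$ is straight. In particular, $\Aut(X)$ permutes the relators.
\end{lemma}

\begin{proof}
Let $Z$ be a relator, and suppose that $t$ is a shortest subwalk of $Z^\infty$ that is not straight, with $|t|\le\frac25|Z|$. Let $t'\ne t$ be a shortest walk with the same ends. By the minimality of $t$, the two walks do not have the same last dart. So $t(t')^{-1}$ is a non-empty reduced closed walk. Take $s$ and $R$ as in Lemma~\ref{lem:green}, and write $s=s_1s_2$, where $s_1$ is a subwalk of $t$ and $s_2$ is a subwalk of $(t')^{-1}$. Since $s_2$ is a shortest walk lying on $R$, we have $|s_2|\le\frac12|R|$. Hence $|s_1|>\frac3{10}|R|$. By (\ref{eq:piece}), the cyclic shifts of $Z$ and $R$ that begin with $s_1$ have the same projection, so $|Z|=|R|$. But then $|s|\le2|t|\le\frac45|R|$, a contradiction.

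Conversely, let $Z$ satisfy the condition. By Lemma~\ref{lem:green}, after cyclic shifts we have $Z=st$ and $R=st'$ for a relator $R$ with $|s|>\frac45|R|$. The length of $R$ is even, and the first half of $R$ is not straight. This half is a subwalk of $Z$, so $\frac12|R|>\frac25|Z|$. Therefore
$$
|t|<|Z|-\tfrac45|R|<\tfrac9{25}|Z|<\tfrac25|Z|,
$$
and $t$ is straight. As $|t'|<\frac15|R|$, the walk $t'$ is straight by the first part. The two walks have the same ends, so $t=t'$ and $Z=R$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:infinite}]
It remains to show that every automorphism of $X$ projects to an element of $G$. If $R=(y_0,y_1,\ldots)$ is a relator above $w^{n(w)}$, say that the darts $y_0$ and $y_{|w|}$ are {\em linked}. The length of $R$ determines $\kappa(w)$ and hence $|w|$. By Lemma~\ref{lem:taut}, automorphisms of $X$ therefore preserve this relation.

Linked darts lie in the same fibre. Conversely, let $x$ be a dart of $\Gamma$. The group $\pi_1(\Gamma,\beg x)$ acts transitively on the fibre above $\beg x$ by lifting of walks, and thus also on the fibre above $x$. In this action, a thin circuit with first dart $x$ sends each dart to one that is linked to it. By Lemma~\ref{lem:generate}, the fibres of darts are therefore the classes of the equivalence relation generated by linking. So $\Aut(X)$ permutes the fibres of darts. It then also permutes the fibres of vertices, which are their sets of initial vertices. Hence every $\tilde a\in\Aut(X)$ projects to some $a\in\Aut(\Gamma)$.

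Let $w$ be a thin circuit. The automorphism $\tilde a$ maps a relator above $w^{n(w)}$ to a relator above $(w^a)^{n(w)}$. A circuit is a power of only one primitive circuit, so $n(w^a)=n(w)$. Then $n(w^a)|w^a|=n(w)|w|$, which gives $\kappa(w^a)=\kappa(w)$. By Lemma~\ref{lem:colour}, $a\in G$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CCS} F.~Can\c{c}ado, G.~Coutinho and T.~J.~Spier, Complete characterization of graphs with common maximal abelian cover, arXiv:2611.22993.

\bibitem{Eon} J.-G.~Eon, Infinite geodesic paths and fibers, new topological invariants in periodic graphs, {\em Acta Cryst.} A63 (2007), 53--65.

\bibitem{FW} N.~J.~Fine and H.~S.~Wilf, Uniqueness theorems for periodic functions, {\em Proc. Amer. Math. Soc.} 16 (1965), 109--114.

\bibitem{GT} J.~L.~Gross and T.~W.~Tucker, {\em Topological Graph Theory}, Wiley, New York, 1987.

\bibitem{GS} D.~Gruber and A.~Sisto, Infinitely presented graphical small cancellation groups are acylindrically hyperbolic, {\em Ann. Inst. Fourier} 68 (2018), 2501--2552.

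\bibitem{Lekse} M.~Lek\v{s}e, Premaniplexes of rank $3$ and $4$ as symmetry type graphs of maniplexes, arXiv:2609.13090.

\bibitem{LS} R.~C.~Lyndon and P.~E.~Schupp, {\em Combinatorial Group Theory}, Springer, Berlin, 1977.

\bibitem{MNS} A.~Malni\v{c}, R.~Nedela and M.~\v{S}koviera, Lifting graph automorphisms by voltage assignments, {\em European J. Combin.} 21 (2000), 927--947.

\bibitem{MN} D.~Maru\v{s}i\v{c} and R.~Nedela, On the point stabilizers of transitive permutation groups with non-self-paired suborbits of length $2$, {\em J. Group Theory} 4 (2001), 19--43.

\bibitem{PS} P.~Poto\v{c}nik and P.~Spiga, Lifting a prescribed group of automorphisms of graphs, {\em Proc. Amer. Math. Soc.} 147 (2019), 3787--3796; arXiv:1801.02340.

\bibitem{PT} P.~Poto\v{c}nik and M.~Toledo, Generalised voltage graphs, arXiv:1910.08421.

\bibitem{dlST} M.~de la Salle and R.~Tessera, Characterizing a vertex-transitive graph by a large ball, {\em J. Topol.} 12 (2019), 705--743.

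\bibitem{Serre} J.-P.~Serre, {\em Trees}, Springer, Berlin, 1980.

\bibitem{SX} P.~Spiga and B.~Xia, Constructing infinitely many half-arc-transitive covers of tetravalent graphs, arXiv:1912.10695.

\bibitem{Zhou} J.-X.~Zhou, On tetravalent half-arc-transitive graphs, arXiv:2508.21336.

\end{thebibliography}

\end{document}
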